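# A short proof of the Seppänen–Tsanov theorems on principal $SL_2$-quotients of flag varieties, with a correction in type $A_3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seppänen and Tsanov described the Kirwan strata, GIT chambers and quotients of a flag variety under a principal three-dimensional subgroup. We give a direct proof that uses no general stratification, descent or variation-of-GIT theorem. Their second theorem is false as stated when the group has a factor of type $A_3$. We prove it in full in every other case, and prove a corrected form that includes $A_3$.

## 1. Results

Let $G$ be a simply connected semisimple complex group with Cartan and Borel subgroups $H\subset B$. Let $W$ be the Weyl group, with length $l$ and longest element $w_0$. Put $X=G/B$, $n=\dim X$ and $x_w=wB$.

Identify $\operatorname{Pic}X$ with the weight lattice $\Lambda$, so that $H^0(X,L_\lambda)=V_\lambda^*$ for dominant $\lambda$. Write $\Lambda^+$ and $\Lambda^{++}$ for the dominant and strictly dominant weights, and $\Lambda^+_{\mathbb R}$ and $\Lambda^{++}_{\mathbb R}$ for the closed and open Weyl chambers.

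The principal subgroup $S$ is the image of a homomorphism $SL_2\to G$. Its differential sends $h=\operatorname{diag}(1,-1)$ to the sum of the positive coroots, and the standard nilpotent $e$ to a sum of root vectors, one for each simple root. Thus $\alpha(h)=2$ for every simple root $\alpha$. Let $H_S,N_S,B_S,K_S$ be the images of the diagonal, upper unipotent, upper triangular and unitary subgroups. Put
$$\Omega_w=Bx_w,\qquad Z_w=S\Omega_w,\qquad m_w(\lambda)=(w\lambda)(h),\qquad W^+(\lambda)=\{w:m_w(\lambda)>0\}.$$

For $\lambda\in\Lambda^+$, let $X_{us}(\lambda)$ be the common zero set of the $S$-invariant sections of the positive powers of $L_\lambda$. Its complement is $X_{ss}(\lambda)$.

For $\lambda\in\Lambda^{++}$, let $\mu$ be the moment map of $K_S$ on $X\subset\mathbb P(V_\lambda)$. The *Kirwan stratum* of a connected component of the critical set of $|\mu|^2$ consists of the points whose downward gradient trajectory has a limit point in that component.

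**Theorem A.** *Let $\lambda\in\Lambda^+$.*

*(a) We have*
$$X_{us}(\lambda)=\bigsqcup_{w\in W^+(\lambda)}Z_w, \tag{1}$$
*and $\dim Z_w=l(w)+1$ for these $w$. Hence, for $\lambda\ne0$,*
$$\dim X_{us}(\lambda)=1+\max_{m_w(\lambda)>0}l(w),\qquad \operatorname{codim}X_{us}(\lambda)=-1+\min_{m_w(\lambda)<0}l(w). \tag{2}$$

*(b) Let $\lambda\in\Lambda^{++}$. The components of the critical set of $|\mu|^2$ outside $\mu^{-1}(0)$ are the orbits $K_Sx_w$ with $w\in W^+(\lambda)$. The Kirwan stratum of $K_Sx_w$ is $Z_w$, and its prestratum $\{x:\lim_{t\to-\infty}\exp(th)x=x_w\}$ is $\Omega_w$.*

Let $\mathcal H_w=\{\lambda:\lambda(wh)=0\}=\ker m_{w^{-1}}$. Call the components of $\Lambda^{++}_{\mathbb R}\setminus\bigcup_w\mathcal H_w$ *chambers*, and put
$$P=\{\lambda\in\Lambda_{\mathbb R}^+ : m_w(\lambda)\ge0\text{ whenever }l(w)\le2\}.$$

**Theorem B.** *Assume that $G$ has no simple factor of type $A_1$.*

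*(0) $P=\Lambda^+_{\mathbb R}$ if and only if $G$ has no simple factor of type $A_2$, $B_2$ or $A_3$.*

*(i) The $S$-orbits of dimension less than 3 are the orbits $Sx_w=Sx_{w_0w}$. One of them is $Sx_1\cong S/B_S\cong\mathbb P^1$. The other $\frac12|W|-1$ are isomorphic to $S/H_S\cong(\mathbb P^1\times\mathbb P^1)\setminus\mathrm{diag}$. All remaining points have finite abelian stabilizers.*

*(ii) For every $\lambda\in\Lambda^+$, some positive power of $L_\lambda$ has a nonzero invariant section. We have $\operatorname{codim}X_{us}(\lambda)\ge2$ if and only if $\lambda\in P$. Two ample bundles are GIT-equivalent if and only if each $m_w$ has the same sign ($+$, $0$ or $-$) on both.*

*(iii) The $\mathcal H_w$ cut out the walls in the sense of Dolgachev–Hu, and our chambers are their chambers. In a chamber, all semistable orbits are three-dimensional and stable.*

*(iv) For a chamber $\mathcal C$, the quotient $Y=X_{ss}(\mathcal C)/\!/S$ is geometric. If $\mathcal C\subset P$, then $Y$ is a Mori dream space. In this case pullback followed by extension identifies $\operatorname{Pic}Y$ with a finite-index sublattice of $\Lambda$, and*
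$$\overline{\operatorname{Eff}}(Y)=\Lambda^+_{\mathbb R},\qquad \operatorname{Mov}(Y)=P,\qquad \operatorname{Nef}(Y)=\overline{\mathcal C}.$$
*Moreover, every nef line bundle on $Y$ is semiample.*

*(v) Let $\mathcal C\subset P$ and $\lambda\in\Lambda^+$. There are $k\ge1$ and $M\in\operatorname{Pic}Y$ such that $V_{k\lambda}^S\ne0$ and $H^0(Y,M^j)\cong V_{jk\lambda}^S$ for all $j\ge0$.*

### Relation to the original statement

Theorem A contains Theorem A of [ST1]. Theorem B of [ST1], in the arXiv version, excludes only the factors $A_1,A_2,B_2$. It asserts (i)–(v) with $\Lambda^+_{\mathbb R}$ in place of $P$. By (0), we recover all of it when $G$ has no factor $A_3$.

With an $A_3$ factor the original statement is false, as Section 5 shows. The proof of [ST1, Lemma 2.4(iii)] overlooks that $\omega_1(h)=3<4$ in type $A_3$. To my knowledge, this failure has not been recorded.

### Previous proofs and what is new

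The proof in [ST1] uses the Hilbert–Mumford criterion, the Kirwan–Ness stratification theorem [Ki, Ne], variation of GIT [DH], and a table for all simple types. It takes the Picard group, the effective cone and the Mori dream property from Seppänen [Se], who uses Kempf's descent lemma and finite generation of the invariant Cox ring.

The sequel [ST2] treats general semisimple subgroups with the same machinery. It also identifies the movable cone with the cone of classes having no unstable divisor. Dumas and Sanders [DS, §4] proved that balanced Bruhat ideals contain all elements of length at most 2 outside types $A_1,A_2,A_3,B_2$. This implies the "if" half of (0).

The contribution here is the proof, which uses none of those results.

* One estimate on $2\times2$ matrices replaces both the Hilbert–Mumford criterion and the stratification theorem.
* The Bruhat decomposition of $SL_2$ gives the disjointness and dimensions of the strata, and separates the GIT classes.
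* Descent follows because a chamber is open.
* Formula (1), proved for all dominant weights, computes every stable base locus on $Y$. The three cones and the Mori dream property then follow from their definitions.

### Background used

Besides the Bruhat decomposition, Borel–Weil and basic algebraic geometry, the proofs of Theorems A and B use the following standard facts.

* The element $e$ lies in a unique Borel subalgebra [Ko, §5].
* Invariant polynomials separate disjoint closed invariant subsets of an $SL_2$-module [MFK, Ch. 1, §2].
* For ample $\lambda$, a nonempty $X_{ss}(\lambda)$ has a normal projective good quotient, which depends only on this open set. Some power of $L_\lambda$ restricts to the pullback of an ample bundle on the quotient [MFK, Ch. 1, §4].
* A line bundle on an $S$-variety has at most one linearization [MFK, Prop. 1.4].
* The nef cone is the closure of the ample cone [La, Thm. 1.4.23].

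## 2. Proof of Theorem A

### An estimate for $SL_2$

Let $V$ be a finite-dimensional $SL_2$-module with an $SU_2$-invariant Hermitian form. Write $V_{\ge c}$, $V_{>c}$ and $V_{<c}$ for the indicated sums of $h$-eigenspaces.

On traceless Hermitian $2\times2$ matrices use the inner product $(\xi,\eta)=\frac12\operatorname{tr}\xi\eta$. Then $|\xi|$ is the operator norm of $\xi$, and $\xi$ is $SU_2$-conjugate to $|\xi|h$. The moment map on $\mathbb P(V)$ is defined by
$$(\mu[v],\xi)=\langle\xi v,v\rangle/\|v\|^2.$$

Up to a positive constant, the Fubini–Study gradient of $(\mu,\xi)$ is the vector field induced by $\xi$. After rescaling time, the downward gradient trajectory of $|\mu|^2$ from $[v]$ is therefore $[g_tv]$, where $g_t\in SL_2$ solves
$$\dot g_t=-\mu_tg_t,\qquad g_0=1,\qquad \mu_t=\mu[g_tv].$$
The solution exists for all $t$ because $\mu$ is bounded. Trajectories stay in orbits, so this flow restricts to the gradient flow on any smooth invariant subvariety.

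Lifting the flow to the group is a standard device [Wo, GRS]. Part (a) below is the easy half of the Kempf–Ness theorem [KN].

**Lemma 1.** *Let $c$ be the limit of the nonincreasing function $|\mu_t|$.*

*(a) If $c=0$, some homogeneous invariant polynomial of positive degree is nonzero at $v$.*

*(b) If $c>0$, then $kv\in V_{\ge c}$ for some $k\in SU_2$.*

*Proof.* (a) Let $[u]$ be a limit point of the trajectory, so $\mu[u]=0$. For traceless Hermitian $\xi$,
$$\|\exp(\xi)u\|^2\ge\langle(1+2\xi)u,u\rangle=\|u\|^2.$$
By polar decomposition, $0\notin\overline{SL_2u}$. So some homogeneous invariant of positive degree is nonzero at $u$. It is then nonzero at some $g_tv$, and hence at $v$.

(b) Take $\|v\|=1$ and put $I_t=\int_0^t|\mu_s|\,ds$, which tends to infinity. We have
$$\tfrac d{dt}\log\|g_tv\|=-|\mu_t|^2\le-c|\mu_t|,$$
so $\|g_tv\|\le e^{-cI_t}$. By Grönwall's inequality, the matrix $g_t$ has operator norm at most $e^{I_t}$. Its singular value decomposition is thus $g_t=k_t'\exp(-a_th)k_t$, with $k_t,k_t'\in SU_2$ and $0\le a_t\le I_t$.

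For $j<c$, the component of $k_tv$ in the $j$-eigenspace of $h$ has norm at most
$$e^{ja_t}\|g_tv\|\le e^{(\max(j,0)-c)I_t}\longrightarrow0.$$
Take for $k$ any limit point of $k_t$. ∎

### Part (a)

Let $\sigma\in K_S$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. It sends the regular dominant element $h$ to $-h$, so it represents $w_0$. Hence
$$\sigma x_w=x_{w_0w},\qquad m_{w_0w}=-m_w.$$
The Bruhat decomposition of $S$ reads $S=B_S\sqcup N_S\sigma B_S$.

Put $V=V_\lambda$ and $m_w=m_w(\lambda)$. Let $\varphi:X\to\mathbb P(V)$ be the map given by $L_\lambda$. By Borel–Weil and complete reducibility, the invariant sections of $L_\lambda^j$ are the pullbacks of the invariant forms of degree $j$ on $V$.

Write $\varphi(x_w)=[v_w]$, so that $hv_w=m_wv_w$. Positive root vectors strictly raise $h$-eigenvalues. Therefore
$$\varphi(\Omega_w)\subset\{[v_w+v']:v'\in V_{>m_w}\}. \tag{3}$$
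It follows that $\varphi^{-1}\mathbb P(V_{>0})$ is the union of the $\Omega_w$ with $w\in W^+(\lambda)$. Its points are unstable, because $\exp(-th)$ contracts $V_{>0}$ to $0$. Conversely, Lemma 1 moves every unstable point into it. So $X_{us}(\lambda)$ is the union in (1).

If $g=b\sigma b'$ with $b,b'\in B_S$, then
$$V_{>0}\cap gV_{>0}=b(V_{>0}\cap V_{<0})=0.$$
So for $u,w\in W^+(\lambda)$ and $g\in S$, the condition $\Omega_u\cap g\Omega_w\ne\emptyset$ forces $g\in B_S$, and then $u=w$. Hence the union is disjoint, and $S\times_{B_S}\Omega_w\to Z_w$ is bijective. This gives $\dim Z_w=l(w)+1$. Formula (2) follows, using $m_{w_0w}=-m_w$ and $l(w_0w)=n-l(w)$. ∎

### Part (b)

Now $\varphi$ is an embedding. By (3), every $x\in\Omega_w$ satisfies $\exp(th)x\to x_w$ as $t\to-\infty$. The cells partition $X$, so this identifies the prestrata. It also shows that the $x_w$ are the only zeros of the vector field $h$.

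A point $x$ is critical exactly when the vector field of $\mu(x)$ vanishes at $x$. If $\mu(x)\ne0$, we can move $x$ by $K_S$ so that $\mu(x)$ is a positive multiple of $h$. Moreover $\mu(x_w)=m_wh$, because the $h$-eigenspaces are orthogonal. So the critical set outside $\mu^{-1}(0)$ is the union of the $K_Sx_w$ with $m_w>0$. These sets are compact and connected, and they are disjoint by (a).

Let $m_w>0$. By (3), on $\overline{\Omega_w}$ we have $|\mu|\ge(\mu,h)\ge m_w$, and the last inequality is strict except at $x_w$. Since $S=K_SB_S$, we have $\overline{Z_w}=K_S\overline{\Omega_w}$. Thus
$$|\mu|\ge m_w\text{ on }\overline{Z_w},\text{ with equality exactly on }K_Sx_w. \tag{4}$$

Let $x\in Z_w$, and let $c$ be as in Lemma 1. The trajectory of $x$ stays in $Z_w$, so $c\ge m_w$. Lemma 1(b) and (3) give $x\in Z_u$ for some $u$ with $m_u\ge c$. Disjointness forces $u=w$, so $c=m_w$. By (4), all limit points of the trajectory lie in $K_Sx_w$.

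Conversely, suppose the trajectory of $x$ has a limit point in $K_Sx_w$. Then $c>0$, so $x\in Z_u$ for some $u\in W^+(\lambda)$. The preceding paragraph gives $u=w$. ∎

## 3. Proof of Theorem B, parts (0)–(iii)

### Part (0)

By linearity it suffices to test the fundamental weights $\omega_i$. Put $d_i=\omega_i(h)$. For $l(w)\le1$, the value $m_w(\omega_i)$ is $d_i$ or $d_i-2$. In length 2 the only further values are
$$m_{s_js_i}(\omega_i)=d_i-2-2a,\qquad a=-\alpha_i(\alpha_j^\vee),\quad j\ne i.$$

The number $d_i$ is the coefficient of $\alpha_i^\vee$ in the sum of the positive coroots. Let $r$ be the rank of the simple factor containing $i$. Summing simple coroots along the $r$ paths starting at $i$ in the Dynkin diagram, including the trivial path, gives $r$ positive coroots involving $\alpha_i^\vee$. So $d_i\ge r\ge2$, and
$$m_w\ge0\text{ on }\Lambda^+_{\mathbb R}\quad\text{whenever }l(w)\le1. \tag{5}$$

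If $a=2$, the further coroot $s_i\alpha_j^\vee=\alpha_j^\vee+2\alpha_i^\vee$ gives $d_i\ge r+2$. Since $a=3$ occurs only in $G_2$, we get $d_i\ge2+2a$ whenever $r\ge4$. In the remaining types, the equations $\alpha_i(h)=2$ give:

| type | $A_2$ | $B_2$ | $A_3$ | $B_3$ | $C_3$ | $G_2$ |
|---|---|---|---|---|---|---|
| $(d_i)$ | 2, 2 | 4, 3 | 3, 4, 3 | 6, 10, 6 | 5, 8, 9 | 6, 10 |

In the first three types some $d_i\le3$, so the inequality fails for a neighbour $j$ of $i$. In the last three types it holds: all $d_i\ge5$, and $a\ge2$ occurs only at the node with $d_i\ge9$. ∎

### Part (i)

The Lie algebra of a positive-dimensional stabilizer contains a conjugate of $h$ or of $e$. The vector field $h$ vanishes only at the $x_w$, and $e$ vanishes only at $x_1$. So the orbits of dimension less than 3 are the $Sx_w$.

The stabilizer of $x_w$ contains $H_S$ but not $\sigma$. It is therefore $H_S$, $B_S$ or $\sigma B_S\sigma^{-1}$. Since $e$ vanishes only at $x_1$, the last two cases occur exactly for $w=1$ and $w=w_0$. For the other $w$, the orbit $Sx_w\cong S/H_S$ has exactly two $H_S$-fixed points, $x_w$ and $x_{w_0w}$. This gives the count.

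A finite stabilizer lies in a Borel subgroup of $G$ and meets its unipotent radical trivially. So it embeds in a torus and is abelian. ∎

### Part (ii)

The first two assertions follow from (2), (5) and the definition of $P$; they are trivial for $\lambda=0$. Because $m_{w_0w}=-m_w$, the set $W^+(\lambda)$ determines the signs of all the $m_w(\lambda)$. So the third assertion follows from the next lemma.

**Lemma 2.** *For $\lambda,\nu\in\Lambda^+$, we have $X_{us}(\lambda)\subset X_{us}(\nu)$ if and only if $W^+(\lambda)\subset W^+(\nu)$.*

*Proof.* By (1), it suffices to show that $\Omega_u\not\subset X_{us}(\nu)$ when $u\notin W^+(\nu)$.

Let $w\in W^+(\nu)$. Since $u\ne w$, the Bruhat decomposition of $S$ gives
$$\Omega_u\cap Z_w=N_S(\Omega_u\cap\sigma\Omega_w).$$
The sets $\Omega_u$ and $\sigma\Omega_w$ are orbits of opposite Borel subgroups, whose Lie algebras span $\mathfrak g$. So they meet transversally, as is classical [Ri]. Hence the intersection is empty or
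$$\dim(\Omega_u\cap Z_w)\le1+l(u)+l(w)-n=l(u)-\operatorname{codim}Z_w.$$
The right side is less than $l(u)$, because $X_{us}(\nu)\ne X$. So the finitely many $Z_w$ do not cover $\Omega_u$. ∎

### Part (iii)

Dolgachev and Hu extend semistability to real ample classes by the numerical criterion. By (3), that definition is formula (1) itself. Every sign vector that occurs is realized by an integral weight, so it suffices to treat integral $\lambda$.

A wall is the set of classes for which a given point with positive-dimensional stabilizer is semistable. By (i), we may take this point to be some $x_w$.

* If $m_w(\lambda)\ne0$, then $x_w\in Z_w\cap Z_{w_0w}$ is unstable by (1).
* If $m_w(\lambda)=0$, then $\mu(x_w)=0$, and $x_w$ is semistable by Lemma 1(a).

So the walls are cut out by the hyperplanes $\ker m_w$. Off the walls, every semistable orbit has dimension 3. The boundary of an orbit consists of smaller orbits, so each semistable orbit is closed in $X_{ss}(\lambda)$ and hence stable. ∎

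## 4. Proof of Theorem B, parts (iv) and (v)

Let $\mathcal C$ be a chamber, $U=X_{ss}(\mathcal C)$, and $\pi:U\to Y$ the good quotient. Each fibre contains a unique closed orbit. By (iii), the fibres are therefore single three-dimensional orbits. So the quotient is geometric, and $\pi^{-1}$ preserves irreducibility and codimension of closed sets.

**Step 1: descent.** For $M\in\operatorname{Pic}Y$, the projection formula gives $M=(\pi_*\pi^*M)^S$. Linearizations are unique, so the line bundle $\pi^*M$ determines $M$. Thus $\pi^*:\operatorname{Pic}Y\to\operatorname{Pic}U$ is injective.

Its image contains a multiple of every integral $\lambda\in\mathcal C$, because $Y$ is the GIT quotient for each such $\lambda$. These weights span $\Lambda_{\mathbb Q}$, because $\mathcal C$ is open. Since $\operatorname{Pic}U$ is a quotient of $\Lambda$, the image has finite index.

**Step 2: $Y$ is $\mathbb Q$-factorial.** Let $D\subset Y$ be a prime divisor. Then $E=\pi^{-1}(D)$ is an invariant prime divisor in the smooth variety $U$. The bundle $\mathcal O_U(E)$ has a natural linearization for which its canonical section is invariant. By Step 1, a power of this section descends to a section of a line bundle on $Y$. That section has zero set $D$, so a multiple of $D$ is Cartier.

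**Step 3: sections.** From now on let $\mathcal C\subset P$. By (ii), $X\setminus U$ has codimension at least 2. So $\operatorname{Pic}U=\Lambda$, and sections extend from $U$ to $X$. Step 1 now identifies $\operatorname{Pic}Y$ with a finite-index sublattice of $\Lambda$. If $M_\lambda$ denotes the bundle on $Y$ with class $\lambda$, then
$$H^0(Y,M_\lambda^j)=H^0(X,L_{j\lambda})^S. \tag{6}$$

To get (v), note that $\lambda^*=-w_0\lambda$ satisfies $H^0(X,L_{j\lambda^*})\cong V_{j\lambda}$. Take $M=M_{k\lambda^*}$ with $k$ sufficiently divisible, and use (ii) and (6).

**Step 4: the cones.** By (6) and (ii), some positive power of $M_\lambda$ has a nonzero section exactly when $\lambda$ is dominant. Hence $\overline{\operatorname{Eff}}(Y)=\Lambda^+_{\mathbb R}$.

For dominant $\lambda$, (6) shows that the stable base locus $\mathbf B(M_\lambda)$ satisfies
$$\pi^{-1}\mathbf B(M_\lambda)=U\cap X_{us}(\lambda). \tag{7}$$
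Every prime divisor of $X$ meets $U$. So $\mathbf B(M_\lambda)$ contains no divisor exactly when $X_{us}(\lambda)$ contains none. By (ii) this means $\lambda\in P$. Hence $\operatorname{Mov}(Y)=P$.

By (7) and Lemma 2, $M_\lambda$ is semiample exactly when $\lambda$ is dominant and $W^+(\lambda)\subset W^+(\mathcal C)$. The second condition says that $m_w(\lambda)\le0$ whenever $m_w<0$ on $\mathcal C$. Together with dominance, these are the inequalities defining $\overline{\mathcal C}$. So
$$M_\lambda\text{ is semiample}\iff\lambda\in\overline{\mathcal C}.$$
Ample bundles are semiample, semiample bundles are nef, and the nef cone is the closure of the ample cone. Therefore $\operatorname{Nef}(Y)=\overline{\mathcal C}$, and every nef line bundle is semiample. This cone contains no line, so no nonzero class is numerically trivial. That is, $\operatorname{Pic}(Y)_{\mathbb Q}=N^1(Y)_{\mathbb Q}$.

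**Step 5: the Mori dream property.** By definition [HK, Def. 1.10], a normal projective variety is a Mori dream space if:

1. it is $\mathbb Q$-factorial and $\operatorname{Pic}_{\mathbb Q}=N^1_{\mathbb Q}$;
2. its nef cone is spanned by finitely many semiample classes;
3. its movable cone is the union of the nef cones of finitely many small modifications satisfying 1 and 2.

Steps 2 and 4 give 1 and 2 for the quotient $Y'=U'/S$ of every chamber $\mathcal C'\subset P$. The varieties $Y$ and $Y'$ share the open set $(U\cap U')/S$, whose complement has codimension at least 2 in both. So $Y'$ is a small modification of $Y$, compatibly with the embeddings of their Picard groups in $\Lambda$.

Finally, $P$ has nonempty interior and is cut out of $\Lambda^+_{\mathbb R}$ by inequalities $m_w\ge0$. So it is the union of the cones $\overline{\mathcal C'}=\operatorname{Nef}(Y')$ over the chambers $\mathcal C'\subset P$. This is condition 3, and Theorem B is proved. ∎

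## 5. The exception $A_3$

This section is not needed for the proofs above. It settles the remaining assertions of the original statement. Suppose that $G$ has a factor $A_3$ and no factor $A_1$.

**The codimension bound fails.** By (0), some $\lambda\in\Lambda^{++}$ lies outside $P$. By (ii), its unstable locus contains a divisor. For $G=SL_4$, an example is $\lambda=6\omega_1+\omega_2+\omega_3$, where $m_{s_2s_1}(\lambda)=-6+2+3=-1$.

**The original (iv) fails for every chamber.** If $\mathcal C\subset P$, then $\operatorname{Mov}(Y)=P\ne\overline{\operatorname{Eff}}(Y)$. Otherwise $X\setminus U$ contains a divisor, and Step 1 gives
$$\operatorname{rank}\operatorname{Pic}Y=\operatorname{rank}\operatorname{Pic}U<\operatorname{rank}\Lambda.$$

**The Mori dream property survives for $\mathcal C\not\subset P$.** This is a case of a theorem of Bäker [Bä]. Here is a short argument.

Let $s$ be the invariant section cutting out the divisorial part of $X\setminus U$. Then
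$$R=\bigoplus_{\lambda\in\Lambda}H^0(U,L_\lambda)=\Big(\bigoplus_{\lambda\in\Lambda^+}V_\lambda^*\Big)[1/s]$$
is generated by $1/s$ and the spaces $V_{\omega_i}^*$. Choose a sublattice $\Lambda'\subset\Lambda$ that maps isomorphically onto a finite-index subgroup of $\operatorname{Pic}Y\subset\operatorname{Pic}U$. The corresponding Cox ring of $Y$ is the ring of invariants of the reductive group $S\times\operatorname{Hom}(\Lambda/\Lambda',\mathbb C^*)$ in $R$. It is therefore finitely generated.

By Steps 1 and 2, $Y$ is $\mathbb Q$-factorial with finitely generated Picard group. For such a projective variety, finite generation of the Cox ring implies the Mori dream property [HK, Prop. 2.9]. In particular, nef line bundles are still semiample.

**Part (v) can fail for $\mathcal C\not\subset P$.** Let $G=SL_4$, and view $\mathbb C^4$ as the space of binary cubics. The numbers $m_w(\omega_1)\in\{\pm1,\pm3\}$ are nonzero. By (1), the chamber adjacent to $\omega_1$ therefore has $U=X_{ss}(\omega_1)$. This is the set of flags whose line is spanned by a cubic with distinct roots.

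Such cubics form one $S$-orbit in $\mathbb P^3$, with finite stabilizers. The fibre of $X\to\mathbb P^3$ over one of them is the flag variety $F$ of $SL_3$, and it maps finitely onto $Y$. By Weyl's dimension formula, no line bundle on $F$ has Iitaka dimension 1. Pullback by a finite surjection of normal projective varieties preserves Iitaka dimension [Ue, Thm. 5.13]. So no line bundle on $Y$ has Iitaka dimension 1.

On the other hand, $\bigoplus_jV_{j\omega_2}^*$ is the coordinate ring of the Plücker quadric in $\bigwedge^2\mathbb C^4=\operatorname{Sym}^4\mathbb C^2\oplus\mathbb C$. The invariants of binary quartics are freely generated in degrees 2 and 3. Hence
$$\sum_j\dim V_{j\omega_2}^S\,t^j=\frac{1-t^2}{(1-t)(1-t^2)(1-t^3)},$$
so $\dim V_{j\omega_2}^S=\lfloor j/3\rfloor+1$. This grows linearly, so no $k$ and $M$ satisfy (v) for $\lambda=\omega_2$.
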